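# A short proof of the limit theorem for multiple-direction logrank permutation tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ditzhaus and Friedrich combine several weighted logrank statistics into a quadratic form and calibrate it by permutation. Their main theorem says that this test is asymptotically exact, is consistent whenever its χ² version is, is equivalent to that version under local alternatives, and is asymptotically admissible. We give a self-contained proof built on one elementary lemma about coin tosses. The first three assertions are proved as stated, for a larger class of weights. The fourth is false in general under unequal censoring, and we prove it in exactly the cases in which it holds.

## 1. The theorem

**Model.** Group $j\in\{1,2\}$ has $n_j$ subjects, and $n=n_1+n_2$. Its lifetimes and censoring times have continuous distribution functions $F_j$ and $G_j$ on $(0,\infty)$. All these times are independent. For each subject we observe the smaller time $X$ and the indicator $\delta$ that it is a death. Write $\bar F=1-F$ and $A_j=-\log\bar F_j$.

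Fix continuous weights $W=(w_1,\dots,w_m)^\top:[0,1]\to\mathbb R^m$. We make the assumptions of [DF]:

- **(A1)** $0<\liminf n_1/n\le\limsup n_1/n<1$.
- **(A2)** There is a $t_*$ with $G_1(t_*)<1$, $G_2(t_*)<1$ and $F_1(t_*)+F_2(t_*)>0$.
- **(A3)** $w_1,\dots,w_m$ are linearly independent on $[0,\varepsilon]$ for every $\varepsilon\in(0,1)$.

**Statistic.** Order the observed times as $X_1<\dots<X_n$. Let $\delta_k$ be the death indicator of the $k$th subject, and $Z_k$ the indicator that this subject is in group 1. Put

$$
\kappa=\sqrt{\frac n{n_1n_2}},\qquad
p_k=\frac{n_1-\sum_{l<k}Z_l}{n-k+1},\qquad
u_k=1-\prod_{l<k}\Big(1-\frac{\delta_l}{n-l+1}\Big),\qquad
b_k=\delta_kW(u_k).
$$

Thus $p_k$ is the share of group 1 among those at risk at $X_k$, and $u_k=\hat F(X_k-)$ for the pooled Kaplan–Meier estimator $\hat F$. Written as sums, the weighted logrank vector, its covariance estimator and the test statistic of [DF] are

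$$
T_n=\kappa\sum_k b_k(Z_k-p_k),\qquad
V_n=\kappa^2\sum_k b_kb_k^\top p_k(1-p_k),\qquad
S_n=T_n^\top V_n^-T_n. \tag{1}
$$

Here $V_n^-$ is the Moore–Penrose inverse.

**Tests.** Fix $\alpha\in(0,1)$, and let $q$ be the $(1-\alpha)$-quantile of $\chi^2_m$. Let $q_n(\boldsymbol\delta)$ be the $(1-\alpha)$-quantile of $S_n$ when $\boldsymbol\delta=(\delta_1,\dots,\delta_n)$ is held fixed and the labels $Z_k$ are permuted uniformly at random. The χ² test and the permutation test are

$$
\phi_n=\mathbf 1\{S_n>q\},\qquad \phi_n^*=\mathbf 1\{S_n>q_n(\boldsymbol\delta)\}.
$$

We allow any randomization of $\phi_n^*$ when $S_n=q_n(\boldsymbol\delta)$.

**Local alternatives.** Fix a continuous baseline $F_0$ with $F_0(t_*)>0$ and a continuous direction $w:[0,1]\to\mathbb R$. Put $v=w\circ F_0$ and $h=W\circ F_0$. Let $P_{n,w}$ be the law of the data when

$$
dA_j=r_j\,dA_0,\qquad r_j=1+c_jv,\qquad c_1=\kappa n_2/n,\quad c_2=-\kappa n_1/n. \tag{2}
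$$

Here $F_j$ depends on $n$, and $n$ is so large that $r_j\ge1/2$. The case $w=0$ is the null hypothesis. When $n_j/n\to\eta_j$, define (with $0/0=0$)

$$
\psi=\frac{\bar G_1\bar G_2}{\eta_1\bar G_1+\eta_2\bar G_2},\qquad
\Sigma=\int hh^\top\psi\,dF_0,\qquad a=\int hv\psi\,dF_0 .
$$

As in [DF], a test is *consistent* for a fixed alternative if its power tends to 1 for every $\alpha$. A sequence of tests $\varphi_n$ *improves on* $\phi_n$ if both of the following hold:

- $\limsup E\varphi_n\le\alpha$ under each fixed null distribution.
- $\liminf E_{n,w}(\varphi_n-\phi_n)$ is nonnegative for all $w=\beta^\top W$ with $\beta\ne0$, and positive for at least one such $w$.

The sequence $\phi_n$ is *admissible* if no sequence improves on it, and likewise for $\phi_n^*$.

**Theorem.** *Assume (A1)–(A3).*

**(a)** *If $F_1=F_2$, then $E\phi_n\to\alpha$ and $E\phi_n^*\to\alpha$.*

**(b)** *If $\phi_n$ is consistent for a fixed alternative, so is $\phi_n^*$. This is the case whenever the χ² test based on a single $w_i$ is consistent.*

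**(c)** *$E_{n,w}|\phi_n^*-\phi_n|\to0$ for every $w$. If $n_j/n\to\eta_j$, then $\Sigma$ is invertible and $S_n\Rightarrow\chi^2_m(a^\top\Sigma^{-1}a)$ under $P_{n,w}$.*

**(d)** *Each of $\phi_n$ and $\phi_n^*$ is admissible if and only if*

$$
\int |h|^2\,(G_1-G_2)^2\,dF_0=0. \tag{3}
$$

## 2. Earlier work and what is new

Parts (a)–(c) contain Theorems 3.2–3.4 of [DF] and all of their main Theorem 4.1 except its last sentence. That sentence and their Theorem 3.5 assert admissibility without condition (3). **This assertion is false whenever (3) fails.** The error is in their Lemma A.1, which identifies the Fisher information of (2) with $\Sigma$; see (9) below. Numbering refers to the arXiv version of [DF]. I have not compared its wording with the journal version.

The shortest earlier argument I know is that of [DF], which builds on Brendel, Janssen, Mayer and Pauly [B]. The permutation test for $m=1$ is due to Neuhaus [N] and Janssen and Mayer [JM]. The later extension to factorial designs [DJP] also uses counting-process martingale theory. The table compares the ingredients.

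| Step | In [DF] | Here |
|---|---|---|
| Null and local limits | Counting-process limit theorems: [B, Theorem 9.1] and [FH, Theorem 7.4.1] | Lemma 1 and the law of large numbers |
| Permutation limit | The proof of [B, Theorem 4], with its Lemmas 10.1 and 10.2 | Lemma 1 and a Riemann sum |
| Equivalence under local alternatives | $L_2$-differentiability, a likelihood expansion, Le Cam's first lemma | Immediate from the two limits |
| Admissibility | The same expansion, limit experiments, Stein's theorem | Lemma 1, Pinsker's inequality, a Gaussian integral |

Three observations make the proof short.

1. One moment generating function calculation covers permutations, the null hypothesis and local alternatives.
2. The permutation limit is uniform over all censoring patterns whose fraction of deaths is bounded away from zero. Its covariance therefore never has to be identified.
3. The same moment generating function gives the Kullback–Leibler divergence from the local model to an exponential family in $T_n$. This replaces the stochastic expansion of the likelihood ratio.

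As far as I know, this proof and the criterion (3) are new. The proof also removes the assumption of [DF] that the weights have bounded variation.

The ingredients have precedents. Conditioning on successive risk sets goes back to Mantel [M] and Cox [C]. Discrete martingales for logrank statistics appear in [JM], [LS] and [tS]. Proving a central limit theorem through a product of mean one is a classical device [Mc]. Averaging power over alternatives is Wald's idea [W]. The loss of parametric efficiency under unequal censoring is also classical; see [G]. Section 8 combines it with Hodges' superefficiency device.

Besides basic facts on weak convergence, Sections 3–7 use two textbook results.

- *Continuity theorem.* If $Ee^{\theta^\top T_n}\to Ee^{\theta^\top T}<\infty$ for all $\theta\in\mathbb R^m$, then $T_n\Rightarrow T$.
- *Pinsker's inequality.* If $0\le\varphi\le1$, then $|E_P\varphi-E_Q\varphi|^2\le\frac12\mathrm{KL}(P\|Q)$, where $\mathrm{KL}(P\|Q)=E_P\log(dP/dQ)$.

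By (A1) and a subsequence argument, we may assume in Sections 3–7 that $n_j/n\to\eta_j\in(0,1)$. Note that $\kappa=O(n^{-1/2})$. Constants in $O(\cdot)$ are nonrandom and do not depend on $n$, $k$ or time.

## 3. A lemma on coin tosses

**Lemma 1.** *For each $n$, let $\mathcal G_1\subset\dots\subset\mathcal G_{n+1}$ be σ-fields, and let $Z_k\in\{0,1\}$ be $\mathcal G_{k+1}$-measurable. Let $b_k\in\mathbb R^m$, $g_k\in\mathbb R$ and $p_k\in[0,1]$ be $\mathcal G_k$-measurable and uniformly bounded. Suppose that*

$$
P(Z_k=1\mid\mathcal G_k)=p_k+\kappa g_kp_k(1-p_k)+O(1/n)\quad\text{on }\{b_k\neq0\}. \tag{4}
$$

*Define $T_n,V_n,S_n$ by (1), and put $D_n=\kappa^2\sum_kb_kg_kp_k(1-p_k)$. If $V_n\to V$ and $D_n\to D$ in probability, with nonrandom limits, then*

$$
Ee^{\theta^\top T_n}\to\exp\big(\theta^\top D+\tfrac12\theta^\top V\theta\big)\quad\text{for all }\theta\in\mathbb R^m .
$$

*Consequently $T_n\Rightarrow N(D,V)$ and $ET_n\to D$. If $V$ is invertible, then $S_n\Rightarrow\chi^2_m(D^\top V^{-1}D)$.*

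*Proof.* Put $\xi_k=\kappa\,\theta^\top b_k(Z_k-p_k)=O(n^{-1/2})$. By (4),

$$
\begin{aligned}
E[\xi_k\mid\mathcal G_k]&=\kappa^2(\theta^\top b_k)\,g_kp_k(1-p_k)+O(n^{-3/2}),\\
E[\xi_k^2\mid\mathcal G_k]&=\kappa^2(\theta^\top b_k)^2p_k(1-p_k)+O(n^{-3/2}).
\end{aligned}
$$

Taylor's formula gives

$$
K_n:=\sum_k\log E[e^{\xi_k}\mid\mathcal G_k]=\theta^\top D_n+\tfrac12\theta^\top V_n\theta+O(n^{-1/2}).
$$

So $K_n$ is uniformly bounded and tends in probability to $K=\theta^\top D+\frac12\theta^\top V\theta$.

Conditioning successively on $\mathcal G_n,\dots,\mathcal G_1$ gives $Ee^{\theta^\top T_n-K_n}=1$. Hence $\sup_nEe^{\theta^\top T_n}<\infty$ for every $\theta$. By Cauchy–Schwarz and bounded convergence,

$$
\big|e^{-K}Ee^{\theta^\top T_n}-1\big|^2\le Ee^{2\theta^\top T_n}\cdot E\big(e^{-K}-e^{-K_n}\big)^2\to0 .
$$

The consequences follow from the continuity theorem, uniform integrability and Slutsky's lemma. ∎

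## 4. The permutation distribution

**Lemma 2.** *For each $\varepsilon\in(0,1/2)$, we have $q_n(\boldsymbol\delta)\to q$ uniformly over all $\boldsymbol\delta\in\{0,1\}^n$ with $\sum_k\delta_k\ge2\varepsilon n$.*

*Proof.* Take any sequence of such patterns. It suffices to show that $S_n\Rightarrow\chi^2_m$ under random permutation. The $b_k$ are now nonrandom. Passing to a subsequence, we may assume that the bounded matrices $B_n=n^{-1}\sum_kb_kb_k^\top$ converge to some $B$.

The labels are drawn from an urn without replacement. So (4) holds with $\mathcal G_k=\sigma(Z_l:l<k)$ and $g_k=0$.

Moreover, $p_k$ is the average of $n-k+1$ draws. It has mean $n_1/n$ and variance at most $1/(n-k+1)$. The function $p\mapsto\kappa^2p(1-p)$ is $\kappa^2$-Lipschitz on $[0,1]$ and equals $1/n$ at $p=n_1/n$. Therefore

$$
E\|V_n-B_n\|=O\Big(\frac1n\sum_k(n-k+1)^{-1/2}\Big)\to0 .
$$

By Lemma 1, it remains to show that $B$ is positive definite. Replacing every $\delta_l$ by 1 in the definition of $u_k$ shows that $1-u_k\ge(n-k+1)/n$. Hence

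$$
\frac{\delta_k}n\le u_{k+1}-u_k=\frac{\delta_k(1-u_k)}{n-k+1}\le\frac{\delta_k}{\varepsilon n}
\qquad\text{for }k\le L:=n-\lfloor\varepsilon n\rfloor .
$$

At least $\varepsilon n$ deaths occur among the first $L$ subjects. So the points $0=u_1\le\dots\le u_{L+1}$ have gaps of at most $1/(\varepsilon n)$, and $u_{L+1}\ge\varepsilon$. It follows that

$$
\theta^\top B_n\theta\ge\varepsilon\sum_{k\le L}\big(\theta^\top W(u_k)\big)^2(u_{k+1}-u_k)\ge\varepsilon\int_0^\varepsilon\big(\theta^\top W(u)\big)^2du-o(1).
$$

By (A3), the integral is positive for $\theta\ne0$. ∎

## 5. The sampling distribution

Put $H_j=\bar F_j\bar G_j$. Under (2), a subject of group $j$ satisfies

$$
P(X>t)=H_j(t),\qquad P(X\in dt,\ \delta=1)=\bar G_j(t)\,dF_j(t)=H_j(t)\,r_j(t)\,dA_0(t). \tag{5}
$$

The densities $dF_j/dF_0=r_je^{A_0-A_j}$ tend to 1. So $F_j\to F_0$ in total variation, by Scheffé's lemma.

**Lemma 3.** *Under $P_{n,w}$, Lemma 1 applies with $V=\Sigma$ and $D=a$. The matrix $\Sigma$ is positive definite.*

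*Proof.* **Condition (4).** Let $\mathcal G_k$ be generated by the $(X_l,\delta_l)$ with $l\le k$ and the $Z_l$ with $l<k$.

Condition on the identities and data of the first $k-1$ subjects, and put $s=X_{k-1}$, with $X_0=0$. The remaining subjects are independent, each with its own law conditioned on $X>s$. Suppose $\ell_j$ of them are in group $j$. By (5), the conditional probability that the next observation is a death in group $j$ during $dt$ is

$$
\ell_j\,r_j(t)\prod_{i:\,\ell_i>0}\Big(\frac{H_i(t)}{H_i(s)}\Big)^{\ell_i}\,dA_0(t),\qquad t>s.
$$

Only the factor $\ell_jr_j(t)$ depends on $j$. So on $\{\delta_k=1\}$, with $r_1,r_2$ evaluated at $X_k$,

$$
P(Z_k=1\mid\mathcal G_k)=\frac{p_kr_1}{p_kr_1+(1-p_k)r_2}
=p_k+\frac{p_k(1-p_k)(r_1-r_2)}{p_kr_1+(1-p_k)r_2}.
$$

Since $r_1-r_2=\kappa v$ and $r_j=1+O(n^{-1/2})$, this is (4) with $g_k=v(X_k)$.

**The limits of $V_n$ and $D_n$.** All limits in this step are in probability. Let $Y_j(t)$ count the subjects of group $j$ with $X\ge t$, and let $N(t)$ count all deaths in $[0,t]$. Put $Y=Y_1+Y_2$, $y_j=\eta_j\bar G_j\bar F_0$ and $y=y_1+y_2$. By (5) and Chebyshev's inequality,

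$$
Y_j(t)/n\to y_j(t),\qquad N(t)/n\to\int_0^ty\,dA_0 .
$$

The convergence is uniform on compact intervals, because the functions are monotone and their limits are continuous.

Fix $s$ with $y(s)>0$. Uniformly for $t\le s$,

$$
-\log\big(1-\hat F(t-)\big)=\int_{[0,t)}\frac{dN}Y+O_P(1/n)\to\int_0^t\frac{y\,dA_0}y=A_0(t).
$$

Thus $W(\hat F(t-))\to h(t)$ uniformly on $[0,s]$. Now

$$
V_n=n\kappa^2\int(WW^\top)\big(\hat F(t-)\big)\,\frac{Y_1(t)Y_2(t)}{Y(t)^2}\,\frac{dN(t)}n .
$$

The contribution of $[0,s]$ therefore tends to

$$
\frac1{\eta_1\eta_2}\int_0^shh^\top\frac{y_1y_2}y\,dA_0=\int_0^shh^\top\psi\,dF_0 .
$$

The interval $(s,\infty)$ contributes $O(Y(s)/n)$ to $V_n$ and $O(y(s))$ to $\Sigma$. Since $y$ decreases continuously to 0, we can take $y(s)>0$ arbitrarily small. Hence $V_n\to\Sigma$. Replacing the factor $W^\top(\hat F(t-))$ by $v(t)$ gives $D_n\to a$.

**Positivity.** We have $\psi\ge\bar G_1\bar G_2$. So for $\theta\ne0$, (A2) and (A3) give

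$$
\theta^\top\Sigma\theta\ge\bar G_1(t_*)\bar G_2(t_*)\int_0^{F_0(t_*)}\big(\theta^\top W(u)\big)^2du>0.\qquad∎
$$

## 6. Proof of (a), (b) and (c)

The number of deaths has mean at least $\sum_jn_j\bar G_j(t_*)F_j(t_*)$ and variance at most $n$. By (A1), (A2) and Chebyshev's inequality, there is an $\varepsilon>0$ such that it exceeds $2\varepsilon n$ with probability tending to 1. This holds for any fixed $F_1,F_2$ and also under (2). In all these cases, Lemma 2 gives

$$
q_n(\boldsymbol\delta)\to q\quad\text{in probability}. \tag{6}
$$

Under $P_{n,w}$, Lemma 3 gives $S_n\Rightarrow\chi^2_m(a^\top\Sigma^{-1}a)$. This law has no atoms, so

$$
E_{n,w}|\phi_n^*-\phi_n|\le P_{n,w}\big(|S_n-q|\le|q_n(\boldsymbol\delta)-q|\big)\to0 .
$$

This proves (c). Taking $w=0$ proves (a).

Consistency of $\phi_n$ means that $S_n\to\infty$ in probability. By (6), $\phi_n^*$ is then consistent too.

For the second sentence of (b), note that $Z_k=p_k$ whenever $p_k\in\{0,1\}$. So $T_n$ lies in the range of $V_n$, say $T_n=V_nx$, and $S_n=x^\top V_nx$. Cauchy–Schwarz gives $(T_n)_i^2\le(V_n)_{ii}S_n$. Thus $S_n$ is at least the statistic based on $w_i$ alone. ∎

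## 7. Proof of (d): condition (3) is sufficient

By (c), it is enough to treat $\phi_n$, here and in Section 8. Write $P_\beta$ and $E_\beta$ for $P_{n,w}$ and $E_{n,w}$ with $w=\beta^\top W$. Then $a=\Sigma\beta$. We compare $P_\beta$ with the exponential family

$$
dQ_\beta=\frac{e^{\beta^\top T_n}}{E_0e^{\beta^\top T_n}}\,dP_0 .
$$

**The divergence.** A subject of group $j$ contributes $\delta\log r_j(X)-\int_0^X(r_j-1)\,dA_0$ to $\log(dP_\beta/dP_0)$. By (5) and Fubini's theorem, every $F_j$-integrable $f$ satisfies

$$
E_\beta\int_0^Xf\,dA_0=\int fH_j\,dA_0=E_\beta\frac{\delta f(X)}{r_j(X)}. \tag{7}
$$

Since $\log r-1+1/r=\frac12(r-1)^2+O(|r-1|^3)$ near $r=1$, we obtain

$$
\mathrm{KL}(P_\beta\|P_0)=\sum_jn_j\int\Big(\log r_j-1+\frac1{r_j}\Big)\bar G_j\,dF_j
=\frac12\sum_jn_j\int(r_j-1)^2\bar G_j\,dF_0+o(1). \tag{8}
$$

We have $n_1c_1^2\to\eta_2$ and $n_2c_2^2\to\eta_1$. So (8) tends to $\frac12\beta^\top J\beta$, where

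$$
J=\int hh^\top(\eta_2\bar G_1+\eta_1\bar G_2)\,dF_0
=\Sigma+\int hh^\top\frac{\eta_1\eta_2(G_1-G_2)^2}{\eta_1\bar G_1+\eta_2\bar G_2}\,dF_0 . \tag{9}
$$

Lemmas 1 and 3 give $E_\beta T_n\to\Sigma\beta$ and $\log E_0e^{\beta^\top T_n}\to\frac12\beta^\top\Sigma\beta$. Therefore

$$
\mathrm{KL}(P_\beta\|Q_\beta)=\mathrm{KL}(P_\beta\|P_0)-\beta^\top E_\beta T_n+\log E_0e^{\beta^\top T_n}\to\tfrac12\beta^\top(J-\Sigma)\beta .
$$

Under (3) this limit is 0. By Pinsker's inequality, limiting powers may then be computed under $Q_\beta$ in place of $P_\beta$.

**A Neyman–Pearson argument.** Suppose that $\varphi_n$ improves on $\phi_n$. By tightness, $(T_n,\varphi_n)\Rightarrow(T,\Phi)$ under $P_0$ along a subsequence, with $T\sim N(0,\Sigma)$ and $0\le\Phi\le1$. Put

$$
S=T^\top\Sigma^{-1}T,\qquad U=\Phi-\mathbf 1\{S>q\}.
$$

The size condition gives $EU\le0$. The variables $e^{\beta^\top T_n}$ are bounded in $L^2(P_0)$, hence uniformly integrable. So along the subsequence,

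$$
E_\beta(\varphi_n-\phi_n)\to E\big[U\,e^{\beta^\top T-\beta^\top\Sigma\beta/2}\big]. \tag{10}
$$

By assumption, this limit is nonnegative for all $\beta\ne0$. Average it over $\beta\sim N(0,\Sigma^{-1})$. The exponential averages to $2^{-m/2}e^{S/4}$, so $E[Ue^{S/4}]\ge0$. Together with $EU\le0$, this gives

$$
E\big[U\,(e^{S/4}-e^{q/4})\big]\ge0 .
$$

But $U\le0$ where $S>q$, and $U\ge0$ where $S<q$, so the integrand is nonpositive. Since $P(S=q)=0$, we conclude that $U=0$ almost surely. The limit in (10) is then 0 for every $\beta$, so $\varphi_n$ does not improve on $\phi_n$. ∎

This completes the proof of everything in [DF, Theorem 4.1] that is true.

## 8. Proof of (d): condition (3) is necessary

Suppose that (3) fails. We improve on $\phi_n$ with the parametric score test. Give each subject the score

$$
\zeta=\delta h(X)-\int_0^Xh\,dA_0 .
$$

Let $R_n$ be the sum of $c_j\zeta$ over all subjects, where $j$ is the subject's group. Let $J_n$ be the matrix $J$ with $n_j/n$ in place of $\eta_j$. It is positive definite, by (9) and Lemma 3.

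**The limit of $R_n$.** Work under $P_\beta$, along a subsequence on which $n_1/n$ converges. By (7),

$$
E_\beta\zeta=c_j\int hh^\top\beta\;\frac{\bar G_j}{r_j}\,dF_j,\qquad\text{so}\qquad E_\beta R_n\to J\beta .
$$

Next, $|\zeta|=O(1+A_0(X))$, and $P_\beta(A_0(X)>x)\le e^{-x/2}$ because $r_j\ge1/2$. So $\zeta$ has bounded third moments. Since $F_j\to F_0$ in total variation, its covariance tends to $E_0\zeta\zeta^\top$.

To compute this matrix, put $f=\theta^\top h$ and $I(t)=\int_0^tf\,dA_0$. Then $I(X)^2=2\int_0^XfI\,dA_0$, so (7) gives $E_0I(X)^2=2E_0[\delta f(X)I(X)]$. Consequently

$$
E_0(\theta^\top\zeta)^2=E_0[\delta f(X)^2]=\int f^2\bar G_j\,dF_0 .
$$

Lyapunov's central limit theorem now gives $R_n\Rightarrow N(J\beta,J)$. Hence $R_n^\top J_n^{-1}R_n\Rightarrow\chi^2_m(\beta^\top J\beta)$.

**The competing test.** Within each group, consider the events $\{X\le t,\ \delta=d\}$ for $t\ge0$ and $d\in\{0,1\}$. Let $\Delta_n$ be the supremum, over both groups and all these events, of the absolute difference between empirical frequency and $P_0$-probability. Define

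$$
\varphi_n=\mathbf 1\big\{R_n^\top J_n^{-1}R_n>q\ \text{ and }\ \Delta_n\le n^{-1/4}\big\}.
$$

Under every $P_\beta$, including $P_0$, we have $\Delta_n=O_P(n^{-1/2})$. Indeed, empirical distribution functions are uniformly within $O_P(n^{-1/2})$ of their means. These means are within $O(n^{-1/2})$ of their values under $P_0$, by Pinsker's inequality, since one subject contributes $O(1/n)$ to (8). In particular $E_0\varphi_n\to\alpha$.

Under a fixed null distribution that gives the observations a different law, $\Delta_n$ tends in probability to a positive constant. There $E\varphi_n\to0$. So $\varphi_n$ meets the size condition under every null distribution.

Along any subsequence on which $n_1/n$ converges,

$$
E_\beta(\varphi_n-\phi_n)\to P\big(\chi_m^2(\beta^\top J\beta)>q\big)-P\big(\chi_m^2(\beta^\top\Sigma\beta)>q\big).
$$

The tail probability is strictly increasing in the noncentrality parameter. By (9), the limit is therefore nonnegative for all $\beta$.

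Since (3) fails, there is an $i$ with $\int(w_i\circ F_0)^2(G_1-G_2)^2\,dF_0>0$. For the $i$th unit vector $\beta$, the limit is positive, whatever the limit of $n_1/n$. The lower limit along the full sequence is attained along one of these subsequences. So $\varphi_n$ improves on $\phi_n$. ∎

**Example.** Take the ordinary logrank test ($m=1$, $w_1\equiv1$) with $n_1=n_2$, $\bar F_0(t)=\bar G_1(t)=e^{-t}$ and $\bar G_2(t)=e^{-2t}$. Then $J=5/12\approx0.417$, while $\Sigma=2\log2-1\approx0.386$.

**Remark (admissibility for arbitrary censoring).** Put $\rho=n_1\bar G_1/(n_1\bar G_1+n_2\bar G_2)$, with $\rho=n_1/n$ where the denominator vanishes. Replace (2) by

$$
r_1=1+\kappa(1-\rho)v,\qquad r_2=1-\kappa\rho v .
$$

These alternatives coincide with (2) when $G_1=G_2$. Sections 5 and 6 apply unchanged, since they use only $r_1-r_2=\kappa v$ and $r_j=1+O(n^{-1/2})$. In (8) we now have $\sum_jn_j(r_j-1)^2\bar G_j\to v^2\psi$ boundedly, so $J$ is replaced by $\Sigma$. Section 7 then shows that both tests are admissible against these alternatives, without condition (3).
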